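# The point-vortex limit for SQG and for more singular active scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify the point-vortex system for the generalized surface quasi-geostrophic equation with velocity $u=\nabla^\perp(-\Delta)^{-m/2}\theta$, for all $\frac12<m\le2$. The blobs may have arbitrary shapes and signs. The result holds for every weak solution whose $L^1$ and $L^\infty$ norms do not exceed their initial values. Geldhauser and Romito treated $\sqrt3<m<2$, and the best known range was $m>1$, which excludes the SQG equation $m=1$. For $1<m<2$ we also improve the known confinement radius and remove all dependence on the height of the blobs. The proof is a barrier argument for the twice integrated radial distribution of a blob.

## 1. Introduction

### 1.1. Setting

For $0<m\le2$ consider on $\mathbb R^2$ the equation

$$\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=K*\theta,\qquad K(x)=\frac{x^\perp}{|x|^{4-m}}. \tag{1}$$

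Up to a nonzero constant, which can be absorbed in $\theta$, this says $u=\nabla^\perp(-\Delta)^{-m/2}\theta$. The case $m=2$ is the Euler equation and $m=1$ is SQG. The point-vortex system with intensities $\gamma_1,\dots,\gamma_N\in\mathbb R\setminus\{0\}$ is

$$\dot X_j=\sum_{i\ne j}\gamma_iK(X_j-X_i). \tag{2}$$

For $\varepsilon>0$ and $M\ge1$ we consider initial data

$$\theta_0=\sum_{j=1}^N\gamma_j\rho_j^0,\qquad 0\le\rho_j^0\le M\varepsilon^{-2},\qquad \int\rho_j^0=1,\qquad \operatorname{supp}\rho_j^0\subset\overline B(X_j(0),\varepsilon). \tag{3}$$

We use the usual symmetrized weak formulation (see [Sc]). For $\varphi\in C_c^2(\mathbb R^2)$ and $f\in L^1\cap L^\infty$ put

$$Q_\varphi(f)=\frac12\iint K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)f(x)f(y)\,dx\,dy .$$

**Definition.** An *admissible solution* of (1) is a weak-$*$ continuous map $t\mapsto\theta(t)\in L^\infty$ such that, for all $t$ and all $\varphi\in C^2_c$,

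$$\int\varphi\,\theta(t)=\int\varphi\,\theta_0+\int_0^tQ_\varphi(\theta(s))\,ds,\qquad \|\theta(t)\|_1\le\|\theta_0\|_1,\qquad \|\theta(t)\|_\infty\le\|\theta_0\|_\infty .$$

Global admissible solutions exist for every $\theta_0\in L^1\cap L^\infty$ (Section 2). Smooth decaying solutions and the weak solutions constructed in [GR] are admissible. We assume neither uniqueness nor the existence of a flow.

### 1.2. Previous results

The problem is to show that $\theta(t)$ stays concentrated near the points $X_j(t)$ as $\varepsilon\to0$.

For Euler this is due to Marchioro and Pulvirenti [MP]. Buttà and Marchioro [BM] obtained confinement in discs of radius $\varepsilon^\beta$, $\beta<\frac12$, for times of order $|\log\varepsilon|$. Longer times are known for nearly circular blobs [Me].

For $m<2$ and fixed $M$, the following is known.

* Geldhauser and Romito [GR] prove convergence on bounded time intervals for $\sqrt3<m<2$.
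* Rosenzweig [Ro] covers $1<m\le2$ for vortices of one sign. He explains why his argument does not reach SQG.
* Cavallaro, Garra and Marchioro [CGM2], following their earlier localization result [CGM1], cover $1<m<2$ with arbitrary signs. They prove confinement in discs of radius $\varepsilon^\beta$, up to time $\zeta|\log\varepsilon|$, for
$$\beta<\frac{2m-2}{m+2}. \tag{4}$$
This exponent vanishes as $m\downarrow1$. Donati [Do] showed that the logarithmic time scale cannot be improved in general.

For $m\le1$, special travelling and rotating concentrated solutions have been constructed; see for example [ADPMW, GGS]. I know of no convergence theorem for general data (3) with $N\ge2$ in that range.

For a single nonnegative Euler blob, Iftimie, Sideris and Gamblin [ISG] proved that the support grows at most like $(t\log t)^{1/4}$. Garra [Ga] extended this type of bound to patches with $1<m<2$. Cao, Fan and Wang [CFW] recently obtained $O(t^{1/4})$ for Euler, with $L^1$ data.

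### 1.3. New results

Define

$$r(t)=\varepsilon+\begin{cases}(\varepsilon^2t)^{1/(6-m)},&1<m\le2,\\[2pt] \big[\varepsilon^2t\,\log\big(M(2+t\varepsilon^{-3})\big)\big]^{1/5},&m=1,\\[2pt] \big(M^{1-m}\varepsilon^{4m-2}\,t\big)^{1/(3m+2)},&0<m<1.\end{cases} \tag{5}$$

**Theorem 1.** *Let $0<m\le2$ and $N\ge2$. There is $C_*\ge1$, depending only on $m,\gamma_1,\dots,\gamma_N$, with the following property. Let $X$ be a collision-free solution of (2) on $[0,T]$, and set*

$$D(t)=\min_{i\ne j}|X_i(t)-X_j(t)|,\qquad E(t)=C_*\exp\Big(C_*\int_0^tD(s)^{m-4}ds\Big).$$

*Suppose that*

$$E(t)\,r(t)<D(t)/20\qquad\text{for all } t\in[0,T]. \tag{6}$$

*Then every admissible solution with data (3) has the form $\theta(t)=\sum_j\gamma_j\rho_j(t)$ on $[0,T]$, where the $\rho_j(t)$ are probability densities. With $c_j(t)=\int x\rho_j(t,x)\,dx$, they satisfy*

$$\operatorname{supp}\rho_j(t)\subset\overline B\big(X_j(t),E(t)r(t)\big), \tag{7}$$

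$$\Big(\int|x-X_j(t)|^2\rho_j(t,x)\,dx\Big)^{1/2}\le E(t)\,\varepsilon, \tag{8}$$

$$|c_j(t)-X_j(t)|\le E(t)\Big(\max_i|c_i(0)-X_i(0)|+\frac{\varepsilon^2}{D(0)}\Big). \tag{9}$$

To state the main consequence, put

$$\beta_m=\frac2{6-m}\quad(1\le m\le2),\qquad\qquad\beta_m=\frac{4m-2}{3m+2}\quad\Big(\frac12<m\le1\Big).$$

**Corollary 2 (the point-vortex limit).** *Let $\frac12<m\le2$. Fix $M$ and a solution $X$ of (2). Let $\theta_\varepsilon$ be any admissible solutions with data (3), where $\varepsilon$ is sufficiently small.*

*(i) Suppose $X$ is collision-free on $[0,T]$. Then on $[0,T]$ the $j$-th blob is supported within distance $C\varepsilon^{\beta_m}$ of $X_j(t)$ if $m\ne1$, and within distance $C\varepsilon^{2/5}|\log\varepsilon|^{1/5}$ if $m=1$. Moreover,*

$$\sup_{t\le T}\Big|\int\phi\,\theta_\varepsilon(t)-\sum_j\gamma_j\phi(X_j(t))\Big|\le C\varepsilon\|\nabla\phi\|_\infty .$$

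*If $c_j(0)=X_j(0)$ for all $j$, the right side can be replaced by $C\varepsilon^2\|\phi\|_{C^2}$.*

*(ii) Suppose $X$ is global with $\inf D>0$, and let $0<\beta<\beta_m$. Then there is $\zeta>0$ such that the $j$-th blob is supported in $B(X_j(t),\varepsilon^\beta)$ for $t\le\zeta|\log\varepsilon|$. If $D(t)\ge c(1+t)^{1/(4-m)}$ with $c>0$, this holds for $t\le\varepsilon^{-\zeta}$.*

*If $m>1$, all of this remains true when $M$ depends on $\varepsilon$ in an arbitrary way.*

This improves the known results in three ways.

1. **The range** passes from $m>1$ to $m>\frac12$. It includes SQG, and also equations in which the velocity is less regular than $\theta$.
2. **The radius** is smaller for every $1<m<2$. Indeed $\frac2{6-m}>\frac{2m-2}{m+2}$ is equivalent to $(2-m)(4-m)>0$. On bounded time intervals the endpoint exponent $\frac2{6-m}$ is included.
3. **The height** of the blobs plays no role when $m>1$. For SQG, Theorem 1 gives convergence on bounded time intervals as soon as $\log M=o(\varepsilon^{-2})$.

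The method has two further consequences.

**Theorem 3 (growth of the support).** *Let $0<m\le2$, and let $\theta_0\ge0$ be bounded with compact support. Every global admissible solution is nonnegative and compactly supported at each time. As $t\to\infty$,*

$$\operatorname{diam}\operatorname{supp}\theta(t)=\begin{cases}O(t^{1/(6-m)}),&1<m\le2,\\ O((t\log t)^{1/5}),&m=1,\\ O(t^{1/(3m+2)}),&0<m<1.\end{cases}$$

For $m=2$ this is the rate of [CFW], obtained here by a different proof.

**Corollary 4 (clusters of point vortices).** *Let $1<m\le2$. Theorem 1 also holds when each $\rho_j^0$ is a finite convex combination of Dirac masses in $\overline B(X_j(0),\varepsilon)$ and $\theta$ is the point-vortex evolution of all the atoms. This evolution has no collision on $[0,T]$. The constant $C_*$ does not depend on the number, weights or mutual distances of the atoms within the clusters.*

For $m\le\frac12$ and fixed $M$, Theorem 1 applies up to time $c\,\varepsilon^{2-4m}$. At $m=\frac12$, estimate (8) therefore gives convergence on a short time interval independent of $\varepsilon$. For $m<\frac12$, convergence on a fixed time interval is not proved here. I also do not claim that the exponents $\beta_m$ are optimal.

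### 1.4. The idea

The moment of inertia shows that only a mass $O(\varepsilon^2)$ of a blob can be far from its centre. Earlier proofs bound the self-interaction of this stray mass by packing it into a small disc at the maximal density $\varepsilon^{-2}$. This produces the factor $\varepsilon^{2m-2}$, which is small only for $m>1$.

We instead compare the convex function

$$\lambda\mapsto\int\big(|x-c(t)|^2-\lambda\big)_+\rho(t,x)\,dx$$

with a smooth compactly supported barrier. Its second derivative is the distribution of the squared radius. At a first contact point, the second-order condition therefore shows that an annulus of width $\delta$ around the contact circle has mass $O(\delta)$. Only pairs of points on opposite sides of this circle contribute to the self-induced time derivative. So the concentration that limits the earlier proofs cannot occur at the one place where it would matter.

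Several ingredients are borrowed. The reduction to one blob in a Lipschitz field is from [MP], and the first-moment cancellation is from [ISG]. Contact-point arguments for finite propagation are familiar from porous medium equations, for example [CV]. Section 5 uses an iteration of De Giorgi type.

## 2. Preliminaries on weak solutions

The kernel of $Q_\varphi$ is bounded by $\|\nabla^2\varphi\|_\infty|x-y|^{m-2}$. Splitting the inner integral at $|x-y|=(\|f\|_1/\|f\|_\infty)^{1/2}$ gives

$$|Q_\varphi(f)|\le C\|\nabla^2\varphi\|_\infty\|f\|_\infty^{1-m/2}\|f\|_1^{1+m/2}. \tag{10}$$

This kernel lies in $L^1_{\rm loc}(\mathbb R^4)$ and tends to zero as $|(x,y)|\to\infty$. If $f_n$ is bounded in $L^1\cap L^\infty$ and converges weak-$*$ to $f$, then $f_n\otimes f_n$ converges weak-$*$ to $f\otimes f$. Hence $Q_\varphi(f_n)\to Q_\varphi(f)$.

It follows that $t\mapsto\int\varphi\,\theta(t)$ is $C^1$ for an admissible solution. Taking difference quotients, we get

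$$\frac d{dt}\int\varphi\,\theta=\int\partial_t\varphi\,\theta+Q_{\varphi(t)}(\theta(t)) \tag{11}$$

whenever $\varphi,\partial_t\varphi,\nabla\varphi,\nabla^2\varphi$ are continuous in $(t,x)$ and supported in a fixed compact set of $x$.

For completeness we recall why admissible solutions exist. Replace $K$ by $K^\delta(x)=x^\perp(|x|^2+\delta^2)^{(m-4)/2}$. This kernel is bounded, Lipschitz, odd and divergence free, and $|K^\delta|\le|K|$. Picard iteration gives a global solution $\theta^\delta$ transported by a measure-preserving flow, so its $L^p$ norms are constant.

Estimate (10) holds uniformly in $\delta$, so the functions $t\mapsto\int\varphi\,\theta^\delta(t)$ are uniformly Lipschitz. A subsequence of $\theta^\delta(t)$ therefore converges weak-$*$ for every $t$, and the limit is weak-$*$ continuous. The symmetrized kernels converge in $L^1_{\rm loc}$ and are uniformly small at infinity. Hence the limit is admissible.

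## 3. The flux through a contact circle

In this section constants depend only on $m$. Put

$$a(z,y)=z\cdot K(z-y)=y\cdot K(z-y)=-\frac{z\cdot y^\perp}{|z-y|^{4-m}} .$$

Then $a(y,z)=-a(z,y)$ and $|a(z,y)|\le|y|\,|z-y|^{m-3}$. For a bounded, compactly supported probability density $f$, define

$$U(\lambda)=\int(|z|^2-\lambda)_+f(z)\,dz,\qquad P(\lambda)=\int_{|z|^2>\lambda}f=-U'(\lambda),$$

$$\mathcal F(\lambda)=\iint_{|y|^2<\lambda<|z|^2}a(z,y)f(z)f(y)\,dz\,dy .$$

The last integral converges absolutely. Indeed, for fixed $\xi=z-y$ the point $z$ lies in an annulus of width $|\xi|$. So the kernel $a\,\mathbf 1_{\{|y|^2<\lambda<|z|^2\}}$, restricted to $|z-y|\le\delta\le1$, has $L^1$ norm

$$O\Big(\int_{|\xi|\le\delta}|\xi|^{m-2}d\xi\Big)=O(\delta^m),$$

locally uniformly in $\lambda$. Together with dominated convergence away from the diagonal, this also shows:

$$\lambda\mapsto a\,\mathbf 1_{\{|y|^2<\lambda<|z|^2\}}\ \text{ is continuous from }(0,\infty)\text{ to }L^1_{\rm loc}(\mathbb R^4). \tag{12}$$

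Fix the exponent and barrier

$$k=2+\frac2m\ge3,\qquad b(\lambda)=2^k(1-\lambda)_+^k .$$

For $\Lambda\ge e$ put

$$\omega(\Lambda)=\begin{cases}1,&m>1,\\ \log\Lambda,&m=1,\\ \Lambda^{1-m},&m<1.\end{cases}$$

**Lemma 5.** *Let $q>0$ and $\Lambda\ge e$. Let $f$ be a compactly supported probability density with*

$$\int zf=0,\qquad\int|z|^2f\le q,\qquad f\le q\Lambda .$$

*Suppose that $U-qb$ attains its maximum over $[0,\infty)$ at a point $\lambda\in(\frac12,1)$. Then*

$$|\mathcal F(\lambda)|\le C_0\,q\,\omega(\Lambda)\,P(\lambda),$$

*where $C_0$ depends only on $m$.*

**Proof.** Write $h=1-\lambda\in(0,\frac12)$ and $P=P(\lambda)$. Since $U$ is $C^1$, the first-order condition gives

$$P=k2^kq\,h^{k-1}. \tag{13}$$

*Step 1: thin annuli.* For $0<s\le\frac12$, maximality gives

$$\begin{aligned}\int\Big(s-\big||z|^2-\lambda\big|\Big)_+f&=U(\lambda+s)+U(\lambda-s)-2U(\lambda)\\&\le q\big[b(\lambda+s)+b(\lambda-s)-2b(\lambda)\big]\le Cqs^2(h+s)^{k-2}.\end{aligned}$$

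Let $0<\delta\le\frac1{16}$. Let $A(\delta)$ be the $f$-mass of the annulus $\big||z|-\sqrt\lambda\big|\le\delta$, and let $A_+(\delta)$ be the mass of its part with $|z|^2>\lambda$. On this annulus $\big||z|^2-\lambda\big|\le3\delta$. Taking $s=6\delta$ we obtain

$$A(\delta)\le Cq\,\delta\,(h+\delta)^{k-2}. \tag{14}$$

We also have

$$A_+(\delta)\le CP\,\frac{\delta}{h+\delta}. \tag{15}$$

For $\delta\le h$ this follows from (13) and (14). For $\delta>h$ it follows from $A_+(\delta)\le P$.

*Step 2: pairs across the circle.* Let $\Pi(\delta)$ be the $f\otimes f$ mass of the set

$$\{|y|^2<\lambda<|z|^2,\ |z-y|\le\delta\}.$$

Both points of such a pair lie in the annulus of Step 1, and $y\in\overline B(z,\delta)$. By (14) and (15),

$$\Pi(\delta)\le A_+(\delta)\min\{A(\delta),\pi q\Lambda\delta^2\}\le CqP\delta^2\min\Big\{(h+\delta)^{k-3},\frac{\Lambda\delta}{h+\delta}\Big\}.$$

The last minimum is at most $1$, because $h+\delta<1$ and $k\ge3$. It is also at most the geometric mean of its two entries with weights $\frac m2$ and $1-\frac m2$. Since $(k-3)\frac m2=1-\frac m2$, that mean equals $(\Lambda\delta)^{1-m/2}$. Thus

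$$\Pi(\delta)\le CqP\,\delta^2\min\{1,(\Lambda\delta)^{1-m/2}\}. \tag{16}$$

*Step 3: the flux.* On the domain of integration $|y|<1$, so $|a(z,y)|\le|z-y|^{m-3}$. Also $|z|>1/\sqrt2$, so $|y|\le\frac14$ implies $|z-y|>\frac1{16}$. The following three regions therefore partition the domain.

(a) *The region $|z-y|\le\frac1{16}$.* Sum over dyadic shells $\delta/2<|z-y|\le\delta$, where $\delta=2^{-n}$ and $n\ge4$. By (16) the contribution is at most

$$C\sum_\delta\delta^{m-3}\Pi(\delta)\le CqP\Big(\Lambda^{1-m/2}\sum_{\delta\le1/\Lambda}\delta^{m/2}+\sum_{1/\Lambda<\delta\le1}\delta^{m-1}\Big)\le CqP\big(\Lambda^{1-m}+\omega(\Lambda)\big).$$

In all three cases $\Lambda^{1-m}\le\omega(\Lambda)$.

(b) *The region $|z-y|>\frac1{16}$, $|y|>\frac14$.* Here $|a|\le C$, and $\int_{|y|>1/4}f\le16q$. The contribution is at most $CqP$.

(c) *The region $|y|\le\frac14$.* Here $|y|\le|z|/2$, so the mean value theorem gives

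$$\big|a(z,y)+|z|^{m-4}z\cdot y^\perp\big|\le C|z|^{m-4}|y|^2\le C|y|^2 .$$

Since $f$ has mean zero,

$$\Big|\int_{|y|\le1/4}yf\Big|=\Big|\int_{|y|>1/4}yf\Big|\le4q .$$

Hence $\big|\int_{|y|\le1/4}a(z,y)f(y)\,dy\big|\le Cq$ whenever $|z|^2>\lambda$. The contribution is again at most $CqP$. ∎

## 4. One blob in an external field

**Proposition 6.** *Let $\gamma\ne0$ and $M\ge1$. Let $F:[0,T]\times\mathbb R^2\to\mathbb R^2$ be continuous, with $|F(t,x)-F(t,y)|\le L(t)|x-y|$ for a continuous function $L\ge0$. Let $\rho(t)$, $t\in[0,T]$, be a weak-$*$ continuous family of probability densities supported in a fixed compact set. Assume that $\rho\le M\varepsilon^{-2}$, that $\rho(0)$ is supported in a closed disc of radius $\varepsilon$, and that*

$$\frac d{dt}\int\varphi\rho=\gamma\,Q_\varphi(\rho)+\int F\cdot\nabla\varphi\,\rho\qquad\text{for all }\varphi\in C_c^2. \tag{17}$$

*Put $c(t)=\int x\rho(t,x)\,dx$ and $S(t)=\exp\int_0^tL$. Then*

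$$\int|x-c(t)|^2\rho(t,x)\,dx\le\varepsilon^2S(t)^2,\qquad\operatorname{supp}\rho(t)\subset\overline B\big(c(t),CS(t)^2r(t)\big),$$

*where $C$ depends only on $m$ and $\gamma$.*

**Proof.** Since the supports lie in a fixed compact set, test functions need not have compact support. They may depend on time, as in (11).

*Step 1: moments.* The kernel of $Q_\varphi$ vanishes when $\varphi$ is affine or $\varphi=|x|^2$. Hence $\dot c=\int F\rho$, and $J=\int|x-c|^2\rho$ satisfies

$$\dot J=2\int(x-c)\cdot\big(F(t,x)-F(t,c)\big)\rho\le2LJ .$$

Since $J(0)\le\varepsilon^2$, we get $J\le\varepsilon^2S^2$.

*Step 2: the radius.* Let $Y$ solve

$$\dot Y=3C_0|\gamma|\,\varepsilon^{m-4}\,Y^{m-5}\omega(MY^4),\qquad Y(0)=3, \tag{18}$$

and set

$$R=\varepsilon S^2Y,\qquad q=\frac{\varepsilon^2S^2}{R^2}\le\frac19,\qquad\Lambda=M\Big(\frac R\varepsilon\Big)^4\ge81 .$$

In each of the three cases, the function $Z\mapsto Z^{m-5}\omega(MZ^4)$ is decreasing on $[3,\infty)$. In particular $Y$ exists for all times. With $Z=S^2Y\ge Y$ we find

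$$R^{m-4}q\,\omega(\Lambda)=\frac{\varepsilon^{m-4}}{Y}\,Z^{m-5}\omega(MZ^4)\le\frac{\dot Y}{3C_0|\gamma|\,Y}.$$

Therefore

$$\frac{\dot R}R\ge2L+3C_0|\gamma|\,R^{m-4}q\,\omega(\Lambda). \tag{19}$$

*Step 3: rescaling.* Let $f(t,z)=R^2\rho(t,c+Rz)$. This is a weak-$*$ continuous family of probability densities with uniformly bounded supports, and

$$\int zf=0,\qquad\int|z|^2f\le q,\qquad f\le MR^2\varepsilon^{-2}\le q\Lambda .$$

Let $U(t,\lambda)$, $P(t,\lambda)$ and $\mathcal F(t,\lambda)$ be the quantities of Section 3 for $f(t)$. Put $G(t,z)=R^{-1}\big(F(t,c+Rz)-\dot c\big)$. The formula for $\dot c$ gives

$$|G(t,z)|\le L\int|z-y|f(t,y)\,dy\le L\sqrt{|z|^2+q}.$$

Consequently

$$G\cdot z\le L\big(|z|^2+q/2\big). \tag{20}$$

We claim that for every $\lambda>0$ the function $U(\cdot,\lambda)$ is $C^1$, with

$$\partial_tU=2\gamma R^{m-4}\mathcal F+2\int_{|z|^2>\lambda}\Big(G\cdot z-\frac{\dot R}R|z|^2\Big)f\,dz. \tag{21}$$

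To see this, take $\psi\in C_c^\infty(0,\infty)$ and let $\Phi(s)=\int\psi(\lambda)(s-\lambda)_+d\lambda$, so that $\Phi''=\psi$. Use the test function $\varphi=\Phi(|x-c|^2/R^2)$ in (17). By the homogeneity of $K$ and the antisymmetry of $a$,

$$Q_\varphi(\rho)=R^{m-4}\iint\big(\Phi'(|z|^2)-\Phi'(|y|^2)\big)a(z,y)f(z)f(y)\,dz\,dy=2R^{m-4}\int\psi(\lambda)\mathcal F(t,\lambda)\,d\lambda .$$

The remaining terms add up to $2\int\Phi'(|z|^2)\big(G\cdot z-\frac{\dot R}R|z|^2\big)f$. This proves (21) after integration against $\psi$.

The right side of (21) is jointly continuous in $(t,\lambda)$, by (12) and the weak-$*$ continuity of $f$ and $f\otimes f$. So is $U$. Integrating in time and varying $\psi$ proves the claim.

*Step 4: the barrier.* Fix $\kappa>0$. We show that

$$U(t,\lambda)<q(t)\big(b(\lambda)+\kappa\big)\qquad\text{for all }t\in[0,T],\ \lambda\ge0. \tag{22}$$

For $\lambda\le\frac12$ this holds at all times, because $U\le q$ and $b\ge1$. It holds at all times for sufficiently large $\lambda$, where $U=0$. It also holds at $t=0$, because $f(0)$ is supported in $\{|z|\le\frac23\}$, so that $U(0,\lambda)=0$ for $\lambda\ge\frac12$.

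Suppose (22) fails. Then there is a first time $t>0$ at which equality holds at some $\lambda>\frac12$. At that time, $U-qb$ attains its maximum over $[0,\infty)$ at $\lambda$. In particular $P=-qb'(\lambda)$.

If $\lambda\ge1$, this gives $P=0$ and hence $U=0$, which contradicts $U=q\kappa$. So $\frac12<\lambda<1$ and $P>0$, and Lemma 5 applies.

Since $t$ is the first contact time, at $(t,\lambda)$ we have

$$\partial_tU\ge\dot q\,(b+\kappa)=2\Big(L-\frac{\dot R}R\Big)U .$$

On the other hand, $\int_{|z|^2>\lambda}|z|^2f=U+\lambda P$. So (20), (21) and Lemma 5 give

$$\partial_tU\le2C_0|\gamma|R^{m-4}q\,\omega(\Lambda)P+2\Big(L-\frac{\dot R}R\Big)(U+\lambda P)+LqP .$$

Combine the two inequalities and divide by $2\lambda P$. Since $q<1<2\lambda$, we obtain

$$\frac{\dot R}R\le2L+2C_0|\gamma|R^{m-4}q\,\omega(\Lambda).$$

This contradicts (19), and (22) is proved.

Letting $\kappa\to0$ in (22) gives $U(t,1)=0$. That is, $\operatorname{supp}\rho(t)\subset\overline B(c(t),R(t))$.

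*Step 5: solving (18).* Put $s=t\varepsilon^{m-4}$.

* If $m>1$, then $Y^{6-m}=3^{6-m}+Cs$.
* If $m<1$, then $Y^{3m+2}=3^{3m+2}+CM^{1-m}s$.
* If $m=1$, then $dY/ds=CY^{-4}\log(MY^4)\le CM$. Thus $Y\le3+CMs$, and so $\log(MY^4)\le C\log(M(2+s))$. Inserting this in the equation gives $Y^5\le3^5+Cs\log(M(2+s))$.

In each case $\varepsilon Y\le Cr(t)$, so $R\le CS^2r$. ∎

## 5. Blobs persist for a short time

Proposition 6 concerns blobs that are already known to have a sign and a compact support. For a general admissible solution these properties need proof, since no flow is given and the velocity may be unbounded. The following qualitative lemma is enough.

**Lemma 7.** *Let $\theta$ be admissible on $[0,T]$ and let $0\le t_0<T$. Suppose that $\theta(t_0)=\sum_{j=1}^N\gamma_j\rho_j$, where $N\ge1$ and each $\rho_j$ is a probability density supported in $\overline B(z_j,\ell)$. Suppose also that $|z_i-z_j|\ge10\ell$ for $i\ne j$, and that $\sum_j|\gamma_j|=\|\theta_0\|_1$.*

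*Then there is $\tau>0$ such that, for $t\in[t_0,t_0+\tau]$, we have $\theta(t)=\sum_j\gamma_j\rho_j(t)$ with probability densities $\rho_j(t)$ supported in $\overline B(z_j,3\ell)$.*

**Proof.** Replacing $\theta$ by $\ell^2\theta(t_0+\ell^{4-m}t,\ell x)$, we may assume $t_0=0$ and $\ell=1$. Put $\Gamma=\sum_j|\gamma_j|$, so that $\|\theta(t)\|_1\le\Gamma$. Constants in this proof may depend on $m$, $\Gamma$ and $\sup_t\|\theta(t)\|_\infty$. They do not depend on the parameters $n,V,\tau$ introduced below.

*Step 1: test functions.* Let $d(x)=\min_j|x-z_j|$, and let $\sigma(x)=\operatorname{sgn}\gamma_j$, where $z_j$ is a nearest centre. Let $w=(\sigma\theta)_-$ be the part of $\theta$ with the wrong sign, so that $\sigma\theta=|\theta|-2w$.

Define $g(s)=10s^3-15s^4+6s^5$ on $[0,1]$, with $g=0$ for $s\le0$ and $g=1$ for $s\ge1$. Then $g$ is $C^2$ and nondecreasing, and $g(s)\ge s^3$ on $[0,1]$.

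Let $V>0$ and $0<\tau\le1/V$ be chosen later. For $n\ge0$ and $t\in[0,\tau]$ set

$$a_n(t)=2-2^{-n}+Vt\in[1,3],\qquad g_n=g(d-a_n),\qquad\chi_n=\sigma(1-g_n).$$

The function $\chi_n$ is supported in the disjoint discs $\overline B(z_j,4)$ and is constant on each $\overline B(z_j,1)$. It is $C^2$, and

$$\|\nabla\chi_n\|_\infty+\|\nabla^2\chi_n\|_\infty\le C,\qquad\partial_t\chi_n=V\sigma|\nabla\chi_n| .$$

Define $W_n(t)=\Gamma-\int\chi_n\theta$. Then $W_n(0)=0$, and

$$W_n\ge\int(|\theta|-\chi_n\theta)=\int\big(g_n|\theta|+2(1-g_n)w\big)\ge\max\Big\{\int g_n|\theta|,\ \int w\Big\}. \tag{23}$$

By (11) and (23),

$$\dot W_n\le-V\int|\nabla\chi_n|\,|\theta|+CVW_n+|Q_{\chi_n}(\theta)|. \tag{24}$$

*Step 2: induction.* Put $\nu=6/m\ge3$. We prove that, for suitable $V$ and $\tau$,

$$W_n(t)\le2^{-n(\nu+3)}\qquad\text{for all }t\in[0,\tau],\ n\ge0. \tag{25}$$

Assume this for all indices less than $n$; for $n=0$ nothing is assumed. Let $\Omega_{-1}=\mathbb R^2$ and $\Omega_l=\{d\ge a_l\}$ for $l\ge0$. These sets decrease with $l$. For $1\le l\le n$ we have $g_{l-1}\ge2^{-3l}$ on $\Omega_l$. By (23) and the induction hypothesis,

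$$\int_{\Omega_l}|\theta|\le C2^{-l\nu}\qquad(-1\le l\le n), \tag{26}$$

where the cases $l=-1,0$ follow from $\|\theta\|_1\le\Gamma$.

Since $\nabla\chi_n$ vanishes outside $\Omega_n$,

$$Q_{\chi_n}(\theta)=Q_{\chi_n}(\theta\mathbf 1_{\Omega_{n-1}})+\int_{\Omega_n}\theta(x)\nabla\chi_n(x)\cdot\int_{\mathbb R^2\setminus\Omega_{n-1}}K(x-y)\theta(y)\,dy\,dx .$$

By (10) and (26), the first term is bounded by $C2^{-n\nu(1+m/2)}=C2^{-n(\nu+3)}$.

For the second term, let $x\in\Omega_n$ and $y\in\Omega_{l-1}\setminus\Omega_l$ with $0\le l\le n-1$. Then $|x-y|\ge a_n-a_l\ge2^{-l-1}$. By (26), the inner integral is bounded by

$$C\sum_{l\ge0}2^{l(3-m)}2^{-l\nu}=:C_1<\infty .$$

Choose $V=C_1$. The second term is then absorbed by the negative term in (24), and we get

$$\dot W_n\le C_2\big(W_n+2^{-n(\nu+3)}\big)$$

with $C_2$ independent of $n$ and $\tau$. Hence $W_n(t)\le(e^{C_2t}-1)2^{-n(\nu+3)}$. Any $\tau\le\min\{1/C_1,(\log2)/C_2\}$ within the interval of existence closes the induction.

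*Step 3: conclusion.* Let $n\to\infty$ in (23) and (25). Since $g_n\ge g(d-3)$, we find that $w=0$ and that $\theta=0$ almost everywhere on $\{d>3\}$.

Finally, take a test function equal to $1$ near $\overline B(z_j,3)$ and to $0$ near the other discs. Its gradient vanishes on the support of $\theta$. So the integral of $\theta(t)$ over $\overline B(z_j,3)$ stays equal to $\gamma_j$. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

Constants now depend only on $m$ and the intensities. Condition (6) at $t=0$ implies $\varepsilon<D(0)/20$.

Call $\theta$ *separated at time $t$* if $\theta(t)=\sum_j\gamma_j\rho_j(t)$, with probability densities $\rho_j(t)$ supported in $\overline B(X_j(t),D(t)/4)$. This holds at $t=0$. By weak-$*$ continuity, the set of such times is closed.

*Step 1: estimates while separated.* Suppose $\theta$ is separated at all times in $[0,t_1]$. Different blobs are then at distance at least $D(t)/2$.

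Fix a smooth field $\widetilde K$ equal to $K$ on $\{|x|\ge\frac12\}$, and put $K_t(x)=D(t)^{m-3}\widetilde K(x/D(t))$. Then $K_t=K$ on $\{|x|\ge D(t)/2\}$, and

$$\|\nabla K_t\|_\infty\le CD^{m-4},\qquad\|\nabla^2K_t\|_\infty\le CD^{m-5}.$$

Near any given time, $\gamma_j\rho_j=\eta_j\theta$ for a time-independent smooth cutoff $\eta_j$ that equals $1$ near the $j$-th blob and $0$ near the others. So $\rho_j$ is weak-$*$ continuous. Testing the equation with $\eta_j\varphi$ shows that $\rho_j$ satisfies (17) with

$$\gamma=\gamma_j,\qquad F=F_j:=\sum_{i\ne j}\gamma_i\,K_t*\rho_i .$$

The fields $F_j$ are continuous, and they are Lipschitz in $x$ with constant $L(t)=C_3D(t)^{m-4}$. By (2), after increasing $C_3$ we also have $|\dot X_i-\dot X_j|\le LD$. Thus $|\dot D|\le LD$ almost everywhere, and

$$D(t)\ge D(0)/S(t),\qquad S(t)=\exp\int_0^tL .$$

Admissibility gives $\rho_j\le M'\varepsilon^{-2}$, where $M'=M\max_i|\gamma_i|/\min_i|\gamma_i|$. Replacing $M$ by $M'$ changes $r$ by at most a constant factor. Proposition 6 therefore yields

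$$\int|x-c_j|^2\rho_j\le\varepsilon^2S^2,\qquad\operatorname{supp}\rho_j\subset\overline B(c_j,CS^2r). \tag{27}$$

Next expand $K_t(x-y)$ about $c_j-c_i$. The linear terms integrate to zero, so

$$\dot c_j=\sum_{i\ne j}\gamma_i\iint K_t(x-y)\rho_j(x)\rho_i(y)\,dx\,dy=\sum_{i\ne j}\gamma_iK_t(c_j-c_i)+O\big(D^{m-5}\varepsilon^2S^2\big).$$

The error is at most $CLS^3\varepsilon^2/D(0)$. Also $\dot X_j=\sum_{i\ne j}\gamma_iK_t(X_j-X_i)$. Since $\int_0^tLS^3\le S(t)^3$, the quantity $\Delta=\max_j|c_j-X_j|$ satisfies

$$\Delta(t)\le\Delta(0)+C\frac{\varepsilon^2}{D(0)}S(t)^3+C\int_0^tL\,\Delta .$$

Gronwall's lemma gives

$$\Delta(t)\le CS(t)^C\Big(\Delta(0)+\frac{\varepsilon^2}{D(0)}\Big). \tag{28}$$

We have $\Delta(0)\le\varepsilon\le D(0)$ and $\varepsilon\le r$. So (27) and (28) imply (7), (8) and (9) on $[0,t_1]$, once $C_*$ is large enough in terms of $m$ and the intensities. This fixes $C_*$.

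*Step 2: continuation.* Let $t_1\le T$ be maximal such that $\theta$ is separated on $[0,t_1]$, and suppose $t_1<T$. By (6) and (7), $\rho_j(t_1)$ is supported in $\overline B(X_j(t_1),\ell)$ with $\ell=D(t_1)/20$.

Since $\|\theta_0\|_1=\sum_j|\gamma_j|$, Lemma 7 applies. For a short time after $t_1$, the solution consists of blobs of the same intensities supported in $\overline B(X_j(t_1),3D(t_1)/20)$. By the continuity of $X$ and $D$, these discs lie in $\overline B(X_j(t),D(t)/4)$ for $t$ close to $t_1$. This contradicts maximality, so $t_1=T$. ∎

### Proof of Corollary 2

(i) On $[0,T]$ the function $E$ is bounded and $D$ is bounded below. By (5), $r(T)\le C\varepsilon^{\beta_m}$, with an extra factor $|\log\varepsilon|^{1/5}$ if $m=1$. Since $\beta_m>0$, condition (6) holds for small $\varepsilon$. The support bound is then (7), and the first estimate for test functions follows from (8).

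For the second estimate, Taylor's formula gives

$$\Big|\int\phi\rho_j-\phi(c_j)\Big|\le\|\nabla^2\phi\|_\infty\int|x-c_j|^2\rho_j\le C\varepsilon^2\|\nabla^2\phi\|_\infty ,$$

and (9) gives $|c_j-X_j|\le C\varepsilon^2$.

(ii) The integral $\int_0^tD^{m-4}$ is at most $Ct$ in the first case and at most $C\log(1+t)$ in the second. On the stated time intervals we therefore have

$$E(t)r(t)\le C\varepsilon^{\beta_m-C\zeta}|\log\varepsilon|,$$

with $C$ independent of $\zeta\in(0,1)$. Choose $\zeta$ so that $\beta_m-C\zeta>\beta$. For small $\varepsilon$ we get $Er<\varepsilon^\beta<D/20$, and Theorem 1 applies.

Finally, for $m>1$ neither $r$ nor $C_*$ depends on $M$. ∎

### Proof of Theorem 3

We may assume $\theta_0\ne0$. Write $\theta_0=\gamma\rho^0$ as in (3), with $N=1$ and fixed $\varepsilon$ and $M$. Let $t_1$ be the supremum of the times $t$ such that, on $[0,t]$, the functions $\theta/\gamma$ are probability densities supported in a fixed compact set. Lemma 7 shows that $t_1>0$.

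Apply Proposition 6 with $F=0$ and $L=0$. The centre $c$ is constant, and $\operatorname{supp}\theta(t)\subset\overline B(c,Cr(t))$ for $t<t_1$.

If $t_1$ were finite, the sign, the mass and this support bound would pass to $t=t_1$ by weak-$*$ continuity. Lemma 7 would then extend the interval, a contradiction. Hence $t_1=\infty$, and the rates follow from (5). ∎

### Proof of Corollary 4

Let $[0,T']\subset[0,T]$ be an interval on which the system of all the atoms has a collision-free solution. Replace each atom by a uniform blob of radius $\eta$ with the same intensity, and take an admissible solution with these data.

By Corollary 2(i), applied to the individual atoms, this solution converges to their point-vortex evolution on $[0,T']$ as $\eta\to0$.

Theorem 1 also applies to the same solution viewed as $N$ blobs of radius $\varepsilon+\eta$. Indeed, (6) is a strict inequality and $r$ does not depend on $M$. Let $\eta\to0$. By continuity, no atom can pass from one of the disjoint discs in (7) to another. We obtain (7)–(9) for the clusters on $[0,T']$.

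Thus, as long as the evolution exists within $[0,T]$, the atoms remain in a bounded set and different clusters stay uniformly separated.

The conserved Hamiltonian is a sum over pairs of atoms, with pair potential $|x|^{m-2}$, or $-\log|x|$ if $m=2$. The terms coupling different clusters are bounded. The terms within a cluster have positive coefficients and are bounded below, so each of them is also bounded above. All mutual distances therefore stay bounded below, and the evolution extends to $[0,T]$. ∎
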